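\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{An Elementary Derivation of Fundamental Solutions to $\Box_b$ on Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the formulas of Boggess and Raich for the
complex Green operator on quadric hypersurfaces with unequal or vanishing Levi
eigenvalues, and on quadrics of codimension two in $\C^4$. We add a constant to
the phase in their integrals and show that $\Box_b$ maps the resulting kernel
exactly to a point mass in the complex variables times the Poisson kernel in the
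real variables. The proof uses only calculus and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

On the Heisenberg group, the Kohn Laplacian $\Box_b$ is inverted by the closed
form kernel of Folland and Stein \cite{FS74}. Boggess and Raich \cite{BR13}
found its counterparts for 1) quadric hypersurfaces whose Levi eigenvalues may
differ or vanish, and 2) the two canonical quadrics of codimension two in $\C^4$
on which $\Box_b$ can be solved. Our aim is to obtain all three of their theorems
from one elementary argument.

Each of their kernels is an integral of $V\rho^{-k}$ over a parameter $s>0$ and
a unit vector $\omega$. The amplitude $V$ does not depend on the point $(z,t)$,
and the phase $\rho$ is quadratic in $z$ and linear in $t$. Replace $\rho$ by
$\eps+\rho$ and call the new kernel $N_\eps$. The integrand is now smooth, and
$\Box_b$ turns it into a derivative in $s$. The boundary term at $s=\infty$
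vanishes, and the one at $s=0$ gives
\begin{equation}\label{idea}
\Box_b N_\eps=\delta(z)\,P_\eps(t),
\end{equation}
where $P_\eps$ is the Poisson kernel. It remains to let $\eps\to0$. A single
estimate justifies both steps.

The proof in \cite{BR13} builds on the work of Peloso and Ricci \cite{PR03}. It
passes through unitary representations, the group Fourier transform, Hermite
expansions and Mehler's formula. Boggess and Raich later gave a shorter
derivation, valid on all quadrics \cite{BR22}. That derivation starts from the
partial Fourier transform of the heat kernel, computed by representation theory
in \cite{BR11}, integrates it in time and inverts the transform. Heat kernels of
this kind can also be found without representation theory \cite{Be99,GT20}, but
the integration and inversion then remain to be done. For sub-Laplacians, Chang,
Markina and Wang \cite{CMW19} use the Laguerre calculus instead. The argument
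below involves no transform and no eigenfunction expansion, and it relies on no
result from these papers.

The closest method is that of Beals, Gaveau and Greiner \cite{BGG96}, who
construct Green functions of hypoelliptic step two operators from a
Hamilton--Jacobi equation and a transport equation. Lemma~\ref{identity} below is
their mechanism in the present setting. Two other ingredients are classical.
Folland and Stein verify their kernel by inserting a small parameter, and the
average over $\omega$ is the method of plane waves \cite{Jo55}, used in the
central variables in \cite{CS12}, for example. What we contribute is the
combination leading to \eqref{idea}. Because the shift $\eps$ does not depend on
$s$, the identity of Lemma~\ref{identity} survives with no error term. Thus no
contour has to be moved to deal with $z=0$, and the normalizing constant needs no
separate computation. Nor is hypoellipticity required; it fails on the quadric
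$M_3$ below \cite{PR03,BR22}.

\section{Statement of Results}

We consider quadrics
\[
M=\{(z,w)\in\C^n\times\C^m:\ \Imm w=\phi(z,z)\}
\]
with coordinates $(z,t)$, $t=\Rre w$, and we keep the normalizations of
\cite{BR13}. A distribution $N$ is a \emph{fundamental solution} on forms spanned
by $d\bar z^L$ if $\Box_b(N\,d\bar z^L)=\delta\,d\bar z^L$. Group convolution
with $N$ then solves the $\Box_b$ equation for all test forms of this type (see
Section~\ref{quadrics}). For $\sigma_j>0$ and $0<r<1$, we abbreviate
\[
E_j=\sigma_j\,\frac{1+r^{\sigma_j}}{1-r^{\sigma_j}}.
\]
The following are Theorems 1--3 of \cite{BR13}, with two constants corrected in
the third.

\subsection{Hypersurface Results}
Let $m=1$ and $\phi(z,z)=\sum_{j=1}^n\sigma_j|z_j|^2$.

\begin{theorem}\label{mixed}
Let $n=2$ and $\sigma_1,\sigma_2>0$. Then
\begin{align*}
N(z,t)={}&\frac1{\pi^3}\int_0^1
\frac{\sigma_1\sigma_2}{(E_1|z_1|^2+E_2|z_2|^2+it)^2}\,
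\frac{r^{\sigma_1-1}\,dr}{(1-r^{\sigma_1})(1-r^{\sigma_2})}\\
&+\frac1{\pi^3}\int_0^1
\frac{\sigma_1\sigma_2}{(E_1|z_1|^2+E_2|z_2|^2-it)^2}\,
\frac{r^{\sigma_2-1}\,dr}{(1-r^{\sigma_1})(1-r^{\sigma_2})}
\end{align*}
is a locally integrable fundamental solution on forms spanned by $d\bar z_1$.
Interchanging $r^{\sigma_1-1}$ and $r^{\sigma_2-1}$ gives one for $d\bar z_2$.
\end{theorem}

\begin{theorem}\label{zero}
Let $n=3$, $\sigma_1=\sigma_2=1$, $\sigma_3=0$, and write $z'=(z_1,z_2)$. Then
\[
N(z,t)=\frac8{\pi^4}\int_0^1
\Rre\bigg\{\Big(\frac{1+r}{1-r}|z'|^2+\frac{2|z_3|^2}{|\ln r|}+it\Big)^{-3}\bigg\}
\frac{dr}{|\ln r|(1-r)^2}
\]
is a locally integrable fundamental solution on forms spanned by $d\bar z_1$ and
$d\bar z_2$.
\end{theorem}

\subsection{Higher Codimension Examples}
Let $n=m=2$, and define
\begin{itemize}
\item $M_2$ by $\phi(z,z)=(2\Rre(z_1\bar z_2),\,|z_1|^2-|z_2|^2)$;
\item $M_3$ by $\phi(z,z)=(2|z_1|^2,\,2\Rre(z_1\bar z_2))$.
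\end{itemize}

\begin{theorem}\label{codim}
On $M_2$, a locally integrable fundamental solution on $(0,q)$-forms, $q=0,2$, is
\[
N(z,t)=\frac1{2\pi^3}\,\frac1{(|z|^4+|t|^2)^{3/2}}.
\]
On $M_3$, a fundamental solution for $q=0$ is
\[
N(z,t)=\frac1{\pi^4}\int_0^1\!\!\int_0^{2\pi}
\frac{\sigma_1\sigma_2\,r^{\sigma_1-1}}{(1-r^{\sigma_1})(1-r^{\sigma_2})}\,
\frac{d\theta\,dr}
{\big(E_1|\zeta_1|^2+E_2|\zeta_2|^2-i(t_1\cos\theta+t_2\sin\theta)\big)^3},
\]
where $\sigma_1=1+\cos\theta$, $\sigma_2=1-\cos\theta$ and
\begin{equation}\label{rotate}
\zeta_1=z_1\cos\tfrac\theta2+z_2\sin\tfrac\theta2,\qquad
\zeta_2=-z_1\sin\tfrac\theta2+z_2\cos\tfrac\theta2.
\end{equation}
This kernel acts on a test function by integration first in $t$ and then in $z$.
For $q=2$, replace $r^{\sigma_1-1}$ by $r^{\sigma_2-1}$.
\end{theorem}

Theorem~\ref{codim} differs in three ways from the statement in the arXiv version
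of \cite{BR13}. First, the constants there are $1/(4\pi^3)$ and $2/\pi^4$. The
values above agree, respectively, with the last line of the proof for $M_2$ in
\cite{BR13} and with the general formula of \cite{BR22}. Second, \cite{BR13}
writes $z_j$ for the coordinates in a $\theta$-dependent eigenbasis, which we
spell out in \eqref{rotate}. Third, we specify the order of integration on $M_3$.
Some such convention is necessary: contrary to a comment following the theorem
in \cite{BR13}, this kernel is not locally integrable (see the final remark).

Section~\ref{quadrics} sets up the operator. Section~\ref{regular} proves
\eqref{idea}. In Section~\ref{calc}, we let $\eps\to0$ and read off the three
theorems.

\section{Quadric Submanifolds and $\Box_b$}\label{quadrics}

\subsection{Lie Group Structure}
The map $\phi:\C^n\times\C^n\to\C^m$ is Hermitian and linear in its first
argument. We identify $M$ with the group $G=\C^n\times\R^m$, which carries
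Lebesgue measure and the product
\[
(z,t)(z',t')=(z+z',\,t+t'+2\Imm\phi(z,z')).
\]
An orthonormal basis $v_1,\dots,v_n$ of $\C^n$ gives coordinates
$z=\sum\zeta_jv_j$ and right invariant vector fields
\[
Z_j=\partial_{\zeta_j}-i\,\overline{\phi(z,v_j)}\cdot D_t,\qquad
\bar Z_j=\partial_{\bar\zeta_j}+i\,\phi(z,v_j)\cdot D_t,
\]
which satisfy $[Z_l,\bar Z_j]=2i\phi(v_l,v_j)\cdot D_t$.

\subsection{$\Box_b$ Calculations}
Take the standard basis. Let $e_j$ be exterior multiplication by $d\bar z_j$ and
$e_j^*$ its adjoint. Then $\bar\partial_b=\sum e_j\bar Z_j$ and
$\bar\partial_b^*=-\sum e_j^*Z_j$, so
\[
\Box_b=\bar\partial_b\bar\partial_b^*+\bar\partial_b^*\bar\partial_b
=-\sum_j\big(e_je_j^*\bar Z_jZ_j+e_j^*e_jZ_j\bar Z_j\big)
+\sum_{j\ne l}e_je_l^*[Z_l,\bar Z_j].
\]
From now on, we are in one of two cases:
\begin{itemize}
\item[(I)] $m=1$, $\phi(z,z)=\sum\sigma_j|z_j|^2$, and $L\subset\{1,\dots,n\}$ is
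arbitrary;
\item[(II)] $m=2$, and $L=\emptyset$ or $L=\{1,\dots,n\}$.
\end{itemize}
For $j\neq l$, we have $[Z_l,\bar Z_j]=0$ in case (I) and $e_je_l^*\,d\bar z^L=0$
in case (II). Hence $\Box_b(f\,d\bar z^L)=(\Box_Lf)\,d\bar z^L$, where
\begin{equation}\label{box}
\Box_L=-\sum_{j\notin L}Z_j\bar Z_j-\sum_{j\in L}\bar Z_jZ_j.
\end{equation}
In case (II), the right side is the same for every orthonormal basis.

Convolution is defined by $(N*f)(g)=\int_GN(gh^{-1})f(h)\,dh$, in the sense of
distributions. If $\Box_LN=\delta$ and $f\in C_c^\infty(G)$, right invariance
gives $\Box_L(N*f)=(\Box_LN)*f=f$.

\subsection{Special Coordinates}
Let $S$ be the unit sphere in $\R^m$, with counting measure if $m=1$ and arc
length if $m=2$. For $\omega\in S$, choose an orthonormal basis with
$\omega\cdot\phi(v_j,v_l)=\mu_j\delta_{jl}$. In case (I), take the standard one.
Then \eqref{box} holds in this basis, and on functions of $z$ and
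$u=\omega\cdot t$,
\begin{equation}\label{fields}
Z_j=\partial_{\zeta_j}-i\mu_j\bar\zeta_j\partial_u,\qquad
\bar Z_j=\partial_{\bar\zeta_j}+i\mu_j\zeta_j\partial_u.
\end{equation}
Put $\tau_j=\mu_j$ for $j\notin L$ and $\tau_j=-\mu_j$ for $j\in L$, and let
$\gamma(\omega)=\max_j\tau_j$. We assume that
\begin{equation}\label{hyp}
\gamma>0\ \text{ almost everywhere on $S$}\qquad\text{and}\qquad
\int_S\gamma^{-1/3}\,d\omega<\infty.
\end{equation}
This will be evident in each example.

\section{The Regularized Kernel}\label{regular}

For $s>0$, let $a_j=\tau_j\coth(\tau_js)$, with $a_j=1/s$ when $\tau_j=0$. Then
\begin{equation}\label{aj}
\partial_sa_j=\tau_j^2-a_j^2,\qquad
a_j-\tau_j=a_j(1-\tanh\tau_js),\qquad
|\tau_j|<a_j\le|\tau_j|+1/s.
\end{equation}
Define
\[
V=\prod_{j=1}^n(a_j-\tau_j),\qquad A=\sum_{j=1}^na_j|\zeta_j|^2,\qquad
\rho=A-iu.
\]
In case (II), $V$ and $A$ are a determinant and a quadratic form of continuous
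functions of the matrix of $\omega\cdot\phi$. So they are continuous in $\omega$,
whatever bases are chosen. Our kernel is
\begin{equation}\label{Neps}
N_\eps(z,t)=c\int_S\int_0^\infty\frac{V\,ds\,d\omega}{(\eps+\rho)^k},
\qquad k=n+m-1,\quad c=\frac{(k-1)!}{\pi^n(2\pi)^m}.
\end{equation}
We need one identity and one estimate.

\begin{lemma}\label{identity}
If $F$ is holomorphic near the closed right half plane, then
\[
\Box_L\{VF(\rho)\}=\partial_s\{VF'(\rho)\}.
\]
\end{lemma}

\begin{proof}
By \eqref{fields}, $Z_j\rho=(a_j-\mu_j)\bar\zeta_j$ and
$\bar Z_j\rho=(a_j+\mu_j)\zeta_j$. So \eqref{box} and the chain rule give
\[
\Box_L\{F(\rho)\}=-F'(\rho)\sum_j(a_j+\tau_j)
-F''(\rho)\sum_j(a_j^2-\tau_j^2)|\zeta_j|^2.
\]
By the first formula in \eqref{aj}, the two sums are $-\partial_sV/V$ and
$-\partial_s\rho$.
\end{proof}

\begin{lemma}\label{estimate}
For every $R>0$, the function $V|\rho|^{-n}$ is integrable over
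$\{|z|,|t|\le R\}\times S\times(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\omega$ with $\gamma>0$, and number the coordinates so that $\tau_1=\gamma$.
Since $1-\tanh x\le2\min(1,e^{-2x})$, we have
$V\le2^ne^{-2\gamma s}a_1\cdots a_n$. Also, $|\rho|$ is at least each of the
$n+1$ numbers $a_1|\zeta_1|^2,\dots,a_n|\zeta_n|^2,|u|$. Give the first of these
the exponent $1/3$ and the others the exponent $\beta=1-\frac1{3n}$. The
exponents add up to $n$, so
\[
\frac V{|\rho|^n}\le
\frac{2^ne^{-2\gamma s}\,a_1^{2/3}(a_2\cdots a_n)^{1/(3n)}}
{|\zeta_1|^{2/3}\,|\zeta_2\cdots\zeta_n|^{2\beta}\,|u|^\beta}.
\]
As $\beta<1$, the reciprocal of the denominator has a finite integral over
$\{|z|,|t|\le R\}$, and this integral does not depend on $\omega$. By \eqref{aj},
$a_1\le e^{\gamma s}/s$ and $a_j\le C+1/s$. The numerator is therefore at most
$Ce^{-\gamma s}(s^{-2/3}+s^{-\beta})$. Its integral in $s$ is at most
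$C(\gamma^{-1/3}+\gamma^{-1/(3n)})$, which is integrable on $S$ by \eqref{hyp}.
\end{proof}

Since $|\eps+\rho|\ge\max(\eps,|\rho|)$, the lemma shows that $N_\eps$ is locally
integrable for $\eps>0$. Next, set
\begin{equation}\label{poisson}
P_\eps(t)=\frac1{(2\pi)^m}\int_S\frac{d\omega}{(\eps-i\omega\cdot t)^m}
=\begin{cases}
\dfrac{\eps}{\pi(\eps^2+t^2)},&m=1,\\[3mm]
\dfrac{\eps}{2\pi(\eps^2+|t|^2)^{3/2}},&m=2.
\end{cases}
\end{equation}
For $m=1$, the integral is a sum of two fractions. For $m=2$, it is evaluated by
differentiating
\[
\int_0^{2\pi}\frac{d\theta}{\eps-i|t|\cos\theta}
=\int_0^{2\pi}\frac{\eps\,d\theta}{\eps^2+|t|^2\cos^2\theta}
=\frac{2\pi}{(\eps^2+|t|^2)^{1/2}}
\]
with respect to $\eps$. Thus $P_\eps$ is the usual Poisson kernel. It has integral
$1$ and tends to $\delta(t)$ as $\eps\to0$.

\begin{prop}\label{exact}
For every $\eps>0$, $\ \Box_LN_\eps=\delta(z)P_\eps(t)$.
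\end{prop}

\begin{proof}
Let $f\in C_c^\infty(G)$, and put
\[
J_\omega(s)=ck\int_G\frac{V f(z,t)}{(\eps+\rho)^{n+m}}\,dz\,dt.
\]
By Lemma~\ref{identity}, $\int_Gf\,\Box_L\{cV(\eps+\rho)^{-k}\}=-J_\omega'(s)$.
Lemma~\ref{estimate} lets us use Fubini's theorem when pairing \eqref{Neps} with
any test function. Therefore
\begin{equation}\label{ftc}
\langle\Box_LN_\eps,f\rangle=-\int_S\int_0^\infty J_\omega'(s)\,ds\,d\omega.
\end{equation}
To find the boundary values of $J_\omega$, replace each $\zeta_j$ by
$a_j^{-1/2}\zeta_j$:
\[
J_\omega(s)=ck\prod_j(1-\tanh\tau_js)
\int_G\frac{f\big(\sum_ja_j^{-1/2}\zeta_jv_j,\,t\big)}
{(\eps+|\zeta|^2-iu)^{n+m}}\,d\zeta\,dt.
\]
The integrand is bounded by $C(\eps+|\zeta|^2)^{-n-m}$ and vanishes for large
$|t|$, uniformly in $s$. As $s\to\infty$, the factor $1-\tanh\gamma s$ forces
$J_\omega(s)\to0$ for almost every $\omega$. As $s\to0$, the product tends to $1$
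and every $a_j$ tends to $\infty$. By dominated convergence,
\[
J_\omega(0+)=ck\int_G\frac{f(0,t)\,d\zeta\,dt}{(\eps+|\zeta|^2-iu)^{n+m}}
=\frac1{(2\pi)^m}\int_{\R^m}\frac{f(0,t)\,dt}{(\eps-i\omega\cdot t)^m}.
\]
In the last step we used
$\int_\C(p+|\zeta|^2)^{-\nu-1}d\zeta=\pi/(\nu p^\nu)$, valid for $\Rre p>0$,
with $\nu=k,k-1,\dots,m$ in turn. By \eqref{poisson}, the right side of
\eqref{ftc} is
$\int_SJ_\omega(0+)\,d\omega=\int f(0,t)P_\eps(t)\,dt$.
\end{proof}

\section{Calculation of $N$}\label{calc}

\subsection{The General Case}
Let $N=N_0$ be the integral \eqref{Neps} with $\eps=0$.

\begin{prop}\label{limit}
If $m=1$, then $N$ is locally integrable and $\Box_LN=\delta$. If $m=2$ and
$A\ge|z_1|^2$ for all $z,\omega,s$, then
\[
\langle N,f\rangle=\int_{\C^n}\Big(\int_{\R^2}N(z,t)f(z,t)\,dt\Big)dz
\]
defines a distribution, and $\Box_LN=\delta$.
\end{prop}

\begin{proof}
By Proposition~\ref{exact}, it is enough to show that $N_\eps\to N$ as
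distributions. If $m=1$, then $k=n$, and Lemma~\ref{estimate} gives convergence
in $L^1_{\mathrm{loc}}$ by dominated convergence.

If $m=2$, then $k=n+1$ and $|\eps+\rho|^{-k}\le|z_1|^{-2}|\rho|^{-n}$ for all
$\eps\ge0$. So for almost every $z$, the integrand of \eqref{Neps} is integrable
in $(t,\omega,s)$ when $t$ is bounded. Since
$\omega\cdot D_t(\eps+\rho)^{-n}=in(\eps+\rho)^{-k}$, an integration by parts
gives, for such $z$ and all $\eps\geq0$,
\[
\int_{\R^2}N_\eps f\,dt=\frac{ic}n\int_{\R^2}\int_S\int_0^\infty
\frac{V\;\omega\cdot D_tf}{(\eps+\rho)^n}\,ds\,d\omega\,dt.
\]
Now integrate in $z$. By Lemma~\ref{estimate}, the result is a distribution of
order at most one. It is continuous at $\eps=0$ by dominated convergence.
\end{proof}

Because $N(-z,-t)=\overline{N(z,t)}$, convolution with $N$ is formally
self-adjoint, as is $\Box_L$. Hence $N*\Box_Lf=f$ also holds for test functions,
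and $N$ gives a two-sided inverse.

The integrals in the theorems come from the substitution $r=e^{-2s}$, for which
$|ds|=dr/(2r)$. For $\sigma_j>0$, it gives
\begin{equation}\label{table}
\begin{array}{c|ccc}
\tau_j&\sigma_j&-\sigma_j&0\\ \hline
\rule{0pt}{5mm}a_j&E_j&E_j&2/|\ln r|\\[2mm]
a_j-\tau_j&\dfrac{2\sigma_jr^{\sigma_j}}{1-r^{\sigma_j}}&
\dfrac{2\sigma_j}{1-r^{\sigma_j}}&2/|\ln r|.
\end{array}
\end{equation}
In particular, when $n=2$,
\begin{equation}\label{Vds}
V\,|ds|=\frac{2\sigma_1\sigma_2\,dr}{(1-r^{\sigma_1})(1-r^{\sigma_2})}\times
\begin{cases}
r^{\sigma_1-1}&\text{if }\tau=(\sigma_1,-\sigma_2),\\
r^{\sigma_2-1}&\text{if }\tau=(-\sigma_1,\sigma_2).
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{codim} for $M_2$}
Here $k=3$ and $c=1/(2\pi^4)$. The matrix of $\omega\cdot\phi$ is
$\left(\begin{smallmatrix}\omega_2&\omega_1\\ \omega_1&-\omega_2\end{smallmatrix}\right)$,
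with eigenvalues $\pm1$. So for both $q=0$ and $q=2$, we have $\gamma=1$,
$A=a|z|^2\ge|z_1|^2$ and $V=a^2-1=-\partial_sa$, where $a=\coth s$.
Proposition~\ref{limit} applies, and
\[
N=\frac1{2\pi^4}\int_S\int_1^\infty\frac{da\,d\omega}{(a|z|^2-iu)^3}
=\frac1{4\pi^4|z|^2}\int_S\frac{d\omega}{(|z|^2-iu)^2}
=\frac{P_{|z|^2}(t)}{\pi^2|z|^2}.
\]
By \eqref{poisson}, this is the stated kernel. It is positive and its integral in
$t$ is $1/(\pi^2|z|^2)$, so it is locally integrable. \qed

\subsection{Proof of Theorem \ref{mixed}}
Here $k=2$ and $c=1/(2\pi^3)$. For $L=\{1\}$ and $\omega=\pm1$, we have
$\tau=\omega(-\sigma_1,\sigma_2)$, so \eqref{hyp} holds and
Proposition~\ref{limit} applies. Also $\rho=E_1|z_1|^2+E_2|z_2|^2-i\omega t$. By
\eqref{Vds}, the terms $\omega=-1$ and $\omega=1$ of \eqref{Neps} are the first
and second integrals of the theorem. Passing to $L=\{2\}$ reverses the sign of
$\tau$, which interchanges the two cases of \eqref{Vds}. \qed

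\begin{remark}
For any $n$, any $L$ and any real $\sigma_j$, condition \eqref{hyp} says that both
signs occur among the numbers $\sigma_j$ $(j\notin L)$ and $-\sigma_j$
$(j\in L)$. Proposition~\ref{limit} covers all such hypersurfaces.
\end{remark}

\subsection{Proof of Theorem \ref{zero}}
Here $k=3$ and $c=1/\pi^4$. For $L=\{1\}$ or $\{2\}$ and $\omega=\pm1$, the vector
$\tau$ is $(1,-1,0)$ or $(-1,1,0)$. Thus $\gamma=1$ and Proposition~\ref{limit}
applies. By \eqref{table},
\[
A=\frac{1+r}{1-r}|z'|^2+\frac{2|z_3|^2}{|\ln r|},\qquad
V\,|ds|=\frac{4\,dr}{|\ln r|(1-r)^2}.
\]
The sum of $\rho^{-3}$ over $\omega=\pm1$ is $2\Rre\{(A+it)^{-3}\}$, and the
formula follows. \qed

\subsection{Proof of Theorem \ref{codim} for $M_3$}
Again $k=3$ and $c=1/(2\pi^4)$. Let $\omega=(\cos\theta,\sin\theta)$, and note
that $\sigma_1=2\cos^2\frac\theta2$ and $\sigma_2=2\sin^2\frac\theta2$. Expanding
\eqref{rotate} gives
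\[
\sigma_1|\zeta_1|^2-\sigma_2|\zeta_2|^2
=2|z_1|^2\cos\theta+2\Rre(z_1\bar z_2)\sin\theta=\omega\cdot\phi(z,z).
\]
Thus $\tau=(\sigma_1,-\sigma_2)$ for $q=0$, and $\tau=(-\sigma_1,\sigma_2)$ for
$q=2$. The function $\gamma=1\pm\cos\theta$ vanishes at one point of $S$, to
second order, so \eqref{hyp} holds. Moreover,
\[
|z_1|^2=\big|\zeta_1\cos\tfrac\theta2-\zeta_2\sin\tfrac\theta2\big|^2
\le\sigma_1|\zeta_1|^2+\sigma_2|\zeta_2|^2\le A.
\]
Proposition~\ref{limit} applies, and \eqref{Vds} turns \eqref{Neps} into the
stated formulas. \qed

\begin{remark}
Although no proof above depends on it, we check that the kernel on $M_3$ is not
locally integrable. Take $q=0$; the kernel for $q=2$ is its complex conjugate.
Consider the bounded set where
\[
0<d=|z_1|\le1\le|z_2|\le2,\qquad |\Rre z_1\bar z_2|\le|\Imm z_1\bar z_2|,\qquad
|t_1|\le d^2/8,\qquad |t_2|\le d/8.
\]
We have $\sigma_1\sigma_2=\sin^2\theta$ and
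$\Imm\zeta_1\bar\zeta_2=\Imm z_1\bar z_2$. So the inequality
$A\ge\sigma_1|\zeta_1|^2+\sigma_2|\zeta_2|^2$ gives, in turn,
\[
A\ge2|\sin\theta|\,|\Imm z_1\bar z_2|\ge d|\sin\theta|,\qquad
A\ge|\omega\cdot\phi(z,z)|\ge2d^2|\cos\theta|-A.
\]
Hence $|u|\le A/4$, and $\Rre(\rho^{-3})\ge\frac12A^{-3}>0$ for all $\theta$ and
$s$. Where $|\theta-\pi|\le d$ and $d^{-2}\le s\le2d^{-2}$, we have
$\sigma_1s\le1$ and $|\zeta_2|\le2d$, so that $V\ge d^2/C$ and $A\le Cd^2$. This
region alone shows that $\Rre N\ge d^{-5}/C$. Integration in $t$ leaves at least
$|z_1|^{-2}/C$, which is not integrable over a sector at $z_1=0$.
\end{remark}

\end{document}
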